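\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\ca}{\mathsf a}\newcommand{\cb}{\mathsf b}
\newcommand{\cc}{\mathsf c}\newcommand{\cd}{\mathsf d}
\newcommand{\w}{\omega}

\begin{document}
\title{Pure Partial Planes of Order 6 Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao showed by computer search that a pure partial plane of order 6 has at most 25 lines, and that exactly four have 25 lines. We prove both statements by hand. The Bruck--Ryser obstruction forces many linear relations modulo 3 among the lines. Unless two points are unused, one such relation involves only twelve lines, and the other lines can then be read off from the affine plane of order 4.
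\end{abstract}

\section{Introduction}
There is no projective plane of order 6 \cite{bose,br}, so it is natural to ask how many lines of one can be written down. McCarthy et al.\ \cite{mc} showed that 29 is impossible. Hering and Krebs \cite{hk} built an example from the icosahedron, and Prince \cite{prince} found two examples with 25 lines. Gao \cite{gao} settled the question.

\begin{theorem}\label{main}
A pure partial plane of order 6 has at most 25 lines. Up to isomorphism, the only ones with 25 lines are the four in the Appendix.
\end{theorem}

Gao's proof uses thirteen programs, whose listed running times add up to about two weeks. We know of no other proof. The one given here uses no computer. It still has cases, but they are small and all are written out. The reason is that a ternary code of dimension at least 5 supplies a rigid configuration of twelve lines to start from.

Using a rank bound to force a dependency among lines is the idea of Stinson \cite{stinson}, Dougherty \cite{dough} and Ward \cite{ward}, who treat the 36 officers over $\F_2$. Their result is a special case of Theorem \ref{main} and is not assumed here. Our rank bound is the coding form of the Bruck--Ryser argument; see \cite{lander}. Saturation, the counting identities, the division into cases by points on seven lines, and the list of examples come from \cite{gao}. We reprove the lemmas we need. The use of root lattices follows \cite{cgss}. Apart from textbook facts, the one result we quote is the list of unimodular lattices of rank 19 \cite{cs}, in Proposition \ref{two}.

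Section \ref{prelim} has definitions and counts, and Section \ref{code} introduces the code. Section \ref{find} finds a short word and Section \ref{extend} determines the planes that contain one. Section \ref{empty} treats unused points, and Section \ref{final} completes the proof.

\section{Preliminaries}\label{prelim}
\begin{definition}
A \emph{pure partial plane of order 6} is a family of 7-subsets (lines) of a set of 43 points, any two of which share exactly one point.
\end{definition}

From now on we use the dual language. A \emph{design} has $v$ points and 43 blocks, which may be empty or repeated. Each point is on 7 blocks, and any two points are on exactly one common block. Thus $v$ is the number of lines of the partial plane. Deleting points gives a \emph{subdesign}. A design is \emph{saturated} if no point can be added. A \emph{$k$-block} has $k$ points, and $a_k$ is the number of $k$-blocks. We write $[S]$ for the truth value of a statement $S$.

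\begin{lemma}\label{blocks}
Blocks have at most 7 points, and a 7-block meets every block. A saturated design has no 6-block.
\end{lemma}
\begin{proof}
The points of a $k$-block $B$ lie on $6k$ further blocks, all distinct. This gives the first two claims. If $k=6$, then six blocks miss $B$, and each point off $B$ is on exactly one of them. A new point can be put on $B$ and these six.
\end{proof}

The block sizes $k$ satisfy $\sum k=7v$ and $\sum k^2=v^2+6v$, and the sizes of the blocks through one point add up to $v+6$. Hence
\begin{equation}\label{c1}
\textstyle\sum (k-4)(k-5)=v^2-57v+860,
\end{equation}
which is 60 for $v=25$ and 54 for $v=26$. If $v=25$ and $a_6=0$, then summing $(k-3)(k-4)$ and $(k-3)(k-5)$ gives
\begin{align}
6a_0+3a_1+a_2+a_5+6a_7&=33,\label{c2}\\
15a_0+8a_1+3a_2+8a_7&=20+a_4.\label{c3}
\end{align}

The case $n=23$ of the next lemma is known from the theory of optimal ternary codes \cite{hn}.

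\begin{lemma}\label{codes}
Take $n$ linear functionals on $\F_3^4$, and let the weight of a vector be the number that are nonzero on it. Assume all weights are divisible by 3. If $n=23$, or if $n=24$ and six pairs of functionals are proportional, then some nonzero vector has weight at most 12.
\end{lemma}
\begin{proof}
Suppose the 40 nonzero vectors, taken up to sign, have weights $w\ge15$. A nonzero functional is nonzero on 27 of them. Two nonzero functionals are both nonzero on 18, or on 27 if they are proportional. The total weight of the four vectors in a plane is three times the number of functionals that do not vanish on the plane.

Let $n=23$. No functional is zero, as $27\cdot22<600$. So $\sum w=621$ and $\sum w^2\ge9729$, giving $\sum(w-15)(w-18)\ge36$. Two vectors therefore have weight 21. Their plane has total weight at least $72>69$, a contradiction.

Let $n=24$. By the first case no functional is zero, and the same count gives $\sum(w-15)(w-18)\ge108$. Every plane has total weight at most 72, so a vector of weight 24 excludes any other of weight at least 21. Hence six vectors have weight 21. Fix one, $f$. The three functionals vanishing on $f$ are independent, since otherwise a plane through $f$ has total weight at most 63. The other five vectors span with $f$ five different planes, on each of which none of these three functionals vanishes. But there are only four such planes.
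\end{proof}

\section{The Ternary Code}\label{code}
A \emph{word} is a function $f$ from the points to $\F_3=\{0,\pm1\}$ that has the same sum $\gamma=\gamma(f)$ on all 43 blocks. Its \emph{norm} $N(f)$ is the size of its support minus $[\gamma\ne0]$. A word of a subdesign, extended by zero, is a word of the design. The indicator $1_\Omega$ of a 7-block is a word, and we call linear combinations of these \emph{trivial}.

\begin{lemma}\label{dim}
The words form a space of dimension at least $v-20$.
\end{lemma}
\begin{proof}
Give $\mathbb Z^{44}$ the form $x_1y_1+\dots+x_{43}y_{43}-x_0y_0$. Let $\ell_p$ be the incidence vector of the point $p$ with $x_0=1$, and let $w=(1,\dots,1;7)$. These $v+1$ vectors are mutually orthogonal, with $\ell_p\cdot\ell_p=6$ and $w\cdot w=-6$. Modulo 3 they span a totally isotropic space. The form has discriminant $-1$, a nonsquare, so it is not hyperbolic and this space has dimension at most 21. Each relation $\sum f(p)\ell_p=\gamma w$ gives a word $f$.
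\end{proof}

Two kinds of word are central. In describing them we list only the points of the support.

\emph{Type I.} Here $\gamma=0$, and there are six positive and six negative points. Four blocks, called \emph{triples}, have three positive points each, and each positive point is on two of them. The same holds for the negative points. Three pairs of positive points and three pairs of negative points lie in no triple. They are matched up by three blocks, called \emph{quads}.

\emph{Type II.} Here $\gamma=1$. The positive points are $o,A,a,B,b,C,c$ and the negative points are $X,x,Y,y,Z,z$. The letters $A,a,X,x$ have index 1, the letters $B,b,Y,y$ index 2, and the rest index 3. The 43 blocks are as follows.
\begin{itemize}\itemsep0pt
\item The three blocks $oAaXx$, $oBbYy$, $oCcZz$.
\item Twelve \emph{edges}, each named by two positive letters of different indices. An edge also contains a negative letter of the third index, which is a capital exactly when the two have the same case.
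\item Twelve \emph{angles}, each with two negative letters of different indices.
\item Sixteen \emph{singles}, each with one positive point: four at $o$ and two at each other one.
\end{itemize}

\begin{lemma}\label{short}
Every norm is divisible by 3. In a design with no 6-block, a nonzero word of norm at most 12 is, up to sign, $1_\Omega$ or $1_\Omega\pm1_{\Omega'}$ for 7-blocks $\Omega,\Omega'$, or of type I or II.
\end{lemma}
\begin{proof}
Take $\gamma\in\{0,1\}$, and let $f$ have $n_+$ positive and $n_-$ negative points. Write the integer sum of $f$ on a block $B$ as $3\xi_B+\gamma$, and put $n_+-n_-=3\xi_0+7\gamma$. Counting incidences and pairs gives
\begin{equation}\label{xi}
\sum_{B\ni p}\xi_B=\xi_0+2f(p),\qquad \sum_B\xi_B=7\xi_0+2\gamma,\qquad \sum_B\xi_B^2=\xi_0^2+\tfrac23N .
\end{equation}
So $\xi_0$ is an integer, $3\mid N$, $n_+\equiv\gamma$ and $n_-\equiv0 \pmod 3$. If $\gamma=0$ we may assume $n_+\ge n_-$. For $N\le12$, the inequality $\sum\xi_B^2\ge|\sum\xi_B|$ leaves $(n_+,n_-)=(3,3)$, $(6,3)$, $(6,6)$ when $\gamma=0$, and $(7,0)$, $(1,12)$, $(7,3)$, $(10,3)$, $(7,6)$ when $\gamma=1$. We apply \eqref{xi} to each.

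For $(3,3)$, two blocks would contain all three positive points. For $(6,3)$, every $\xi_B$ is 0 or 1, yet the sum at a negative point is $-1$. For $(7,3)$, only one $\xi_B$ is positive, and that block would contain all ten points. For $(7,0)$, one $\xi_B$ equals 2, so $f=1_\Omega$. For $(1,12)$, each negative point is on a block with $\xi_B\le-2$, and there are at most two such blocks. So $f=-1_\Omega-1_{\Omega'}$.

For $(10,3)$, each negative point is on two blocks with $\xi_B=-1$, so these blocks are the three negative pairs. The other nonzero $\xi_B$ are five 1's, and each positive point is on two of those five blocks. This makes the positive points the vertices of the Petersen graph. The five remaining blocks through a negative point form a perfect matching. We get a 3-edge-colouring of the Petersen graph, which does not exist.

For $(6,6)$, a block with $\xi_B=\pm2$ is a 7-block. Subtracting its word leaves the case $(7,0)$, so $f=1_\Omega-1_{\Omega'}$. Otherwise four $\xi_B$ are $1$ and four are $-1$. Each positive point is on at least two of the first four blocks, hence on exactly two, and likewise for negative points. The remaining pairs of equal sign lie on blocks with sum zero. This is type I.

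For $(7,6)$, twelve $\xi_B$ are $-1$ and the rest are 0. These twelve blocks contain no positive point, and each negative point is on four of them. They are the angles. The other three negative pairs lie on blocks with positive triples $R_1,R_2,R_3$. Each point of the first pair has two more blocks, which split the four positive points off $R_1$ into pairs. The third splitting of these four points must then be $R_2\setminus R_1$, $R_3\setminus R_1$. By symmetry the $R_i$ have a common point $o$. This is type II.
\end{proof}

\section{Finding a Short Word}\label{find}
\begin{proposition}\label{exists}
A saturated design with $v\ge25$ has a word of type I or II, unless $v=25$, $a_0\ge2$ and $a_1=a_2=0$.
\end{proposition}

\subsection{Three 7-blocks form a triangle}
\begin{lemma}\label{tri}
In a saturated design with $v\ge25$, all 7-blocks pass through one point.
\end{lemma}
\begin{proof}
Otherwise three of them form a triangle, which has 18 points. The 25 blocks through no vertex are the cells of a Latin square of order 5, which we write as triples of coordinates. A point off the triangle lies on four cells with no coordinate in common. Its blocks through the vertices record the \emph{missing triple} of unused coordinates. Two such points agree exactly once, in a cell or in a coordinate of the missing triple. We show that there are at most six such points. Up to isotopy there are two Latin squares of order 5.

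\emph{The cyclic square.} The cells are the triples with sum zero in $\F_5$. The missing triple is then a cell $P$, which completes a transversal $\ell$. The transversals are the lines of slope 1, 2 or 3 in $\F_5^2$. Consider two points $(\ell,P)$ and $(\ell',P')$. If the slopes are equal, the lines are distinct and $P,P'$ share a coordinate. If the slopes differ, the lines must meet away from $P$ and $P'$, so $PP'$ has the third slope. Hence either only one slope occurs, or each occurs at most once. There are at most five points.

\emph{The other square.} Use the symbols $\F_4\cup\{\infty\}$, with $\F_4=\{0,1,\w,\w^2\}$, and the positions $l\in\mathbb Z_3$. The cells are $\infty\infty\infty$, the cells $(l;t)$ with $\infty$ at $l$ and $t\in\F_4$ elsewhere, and the cells $[a,\theta]=(a+\theta\w^{-l})_l$ with $\theta\ne0$. Two cells $[a,\theta]$ are disjoint exactly when they have the same $a$ or the same $\theta$. Sort by the number of cells $(l;t)$ used, which cannot be two. The possible points are:
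\[
\begin{array}{l|l|l}
\text{kind}&\text{cells}&\text{missing triple}\\\hline
J(a,\theta)&\infty\infty\infty,\ [a',\theta]\text{ for }a'\ne a&[a,\theta]\\
J'(\theta)&[a,\theta]\text{ for all }a&\infty\infty\infty\\
K(a)&\infty\infty\infty,\ [a,\theta]\text{ for all }\theta&aaa\\
K_l(a)&(l;a),\ [a,\theta]\text{ for all }\theta&a\text{ at }l,\ \infty\text{ elsewhere}\\
A(a,\theta)&(l;a+\theta\w^{-l})\text{ for all }l,\ [a,\theta]&aaa\\
B_i(a,\psi),\ \psi\ne0&(l;a+\psi\w^{l-i})\text{ for all }l,\ [a+\psi,\psi\w^i]&a+\psi\text{ at }i,\ a\text{ elsewhere}
\end{array}
\]
For a $B$, put $\theta=\psi\w^i$. Two distinct $B$'s with $d=a+a'$ agree exactly once in the following cases: $\theta=\theta'$ and $d=0$; or $\theta\ne\theta'$, $\psi=\psi'$ and $d\ne\psi$; or $\theta\ne\theta'$, $\psi\ne\psi'$ and $d\in\{\psi,\psi'\}$. So if one value of $\theta$ occurs twice, each other value occurs at most once, and if it occurs three times, no other value occurs. Two $A$'s differ in both $a$ and $\theta$. If $A(a,\theta)$ occurs, then every $B_i(a',\psi)$ has $a'+\psi=a$, and the $B$'s differ only in $i$. Thus the number $n$ of $A$'s and $B$'s is at most 4. It is at most 3 if all $B$'s have the same $i$.

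There is at most one $J'$. A $K(a)$ excludes all $K_l$, $A$ and $B$, and at most four of our points lie on $\infty\infty\infty$. A $J'$ excludes all $J$ and $K_l$. So if $K(a)$ or $J'$ occurs there are at most five points. Assume neither does.

The $K_l$ have distinct $l$. The point $K_l(a)$ excludes $B_l$ and forces every $A$ to lie on $(l;a)$. So with 1, 2 or 3 points $K_l$ we have $n\le4,3,1$ respectively. This suffices if there is at most one $J$. The $J$'s have a common $a$, say $a=0$, and distinct $\theta$. Three of them would make $\infty\infty\infty$ a 6-block. If there are two, let $\theta_3$ be the unused value. Then every $A$ has $\theta=\theta_3$, and every $B$ lies on $[0,\theta_3]$. So $n\le2$, and again there are at most six points.
\end{proof}

\subsection{A lemma on two 7-blocks}
Let two 7-blocks meet in $o$, and call their other points \emph{rows} and \emph{columns}. The 36 blocks not through $o$ are the cells of a $6\times6$ array. Every other point is a \emph{permutation}, with one cell in each row and column. The five other blocks through $o$ divide the permutations into \emph{classes}. Two permutations share one cell if their classes differ, and none otherwise.

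A word $f$ has the same sum $e=\gamma-f(o)$ on the rows, on the columns and on each class. Let $m$ be the number of permutations in its support. The \emph{pattern} of $f$ on the rows lists the multiplicities of its three values. Adding the words of the two 7-blocks changes neither $e$, $m$ nor the patterns. Let $M$ be the integer matrix whose entry in a cell is the sum of $f$ over the permutations in that cell. Modulo 3 this entry is $\gamma-f(\text{row})-f(\text{column})$. If the integer sums of $f$ on the classes are $\sigma_i$, with total $\sigma$, then every row and column of $M$ has sum $\sigma$, and
\begin{equation}\label{M}
\textstyle\sum M_{rs}^2=6m+\sigma^2-\sum\sigma_i^2 .
\end{equation}

\begin{lemma}\label{seven}
Let $e=0$ and $m=7$, let both patterns be $(2,2,2)$, and let no class contain more than four points of the support. Then, up to sign, $f$ is $1$ on three permutations of one class, and has values $1,1,-1,-1$ on a second class. The second class has exactly four members.
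\end{lemma}
\begin{proof}
Each $\sigma_i$ is divisible by 3, so we may take $\sigma=3$. Then \eqref{M} is at most 42. A row of $M$ has each residue twice and sum 3. So its sum of squares is at least 7, with equality only for the entries $0,0,1,1,2,-1$. Equality therefore holds in all rows and columns. One class carries three positive permutations $P_1,P_2,P_3$, and the others have $\sigma_i=0$. Call the rest of the support $P_4,P_5$ (positive) and $N,N'$ (negative).

The matrix $M$ splits into nine $2\times2$ \emph{boxes}. Three are zero, three are all ones, and three are \emph{mixed}, with 2's on one diagonal and $-1$'s on the other. Number the boxes so that the mixed ones are $C_i=(i,i)$ for $i=0,1,2$. A permutation with three cells in each of two kinds of box meets each of those six boxes once. One with four mixed cells and one cell of each other kind has two cells in some $C_i$, and one cell in each of the four boxes $(j,k)$ with $j,k\ne i$.

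Suppose the classes are $\{P_4,N\}$ and $\{P_5,N'\}$. The common cell of $N$ and $N'$ has entry at least $-1$, so it lies on, say, $P_1$. Together $N$ and $N'$ cover the six entries $-1$. So we may assume that $N$ has three of them and three zeros, while $N'$ has four of them, one zero, and an entry 1 shared with $P_4$ and $P_2$. It follows that $P_1$ and $P_4$ each meet every mixed box and every box of ones once. Also $P_5$ has four entries 2, one entry 1, and a zero shared with $N$. Let $N'$ have two cells in $C_0$. Then the cell of $N$ in $C_0$ is the one on $P_1$. Let $P_5$ have two cells in $C_i$; one of them is shared with $P_4$.

If $i=0$, assume by transposing that $(1,2)$ is a zero box. There $N$ meets $P_5$, so they use the same row of $C_1$. Hence so do $N'$ and $P_4$. These two meet in box $(2,1)$, so they also use the same column of $C_1$. But they lie on different diagonals of $C_1$, a contradiction.

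If $i\ne0$, let $j$ be the third index. Then $P_1$ meets $P_4$ in $C_j$. Assume by transposing that $(j,0)$ is a zero box. There $N$ meets $P_5$, so $P_1$ and $P_5$ use the same column of $C_0$. Hence $P_1$ and $P_4$ use the same row of $C_0$. They then meet a second time in box $(0,j)$, a contradiction.

So $P_4,P_5,N,N'$ lie in one class. They cover all mixed cells. The pair $N,N'$ covers a diagonal of each zero box, and $P_4,P_5$ a diagonal of each box of ones. A fifth member $Y$ of the class has entries summing to 3, so it meets these six boxes once each. Label the two rows and the two columns of each box by 0 and 1, so that $N$ is at $(0,0)$ in each mixed box. Call a cell odd if its labels differ. Every permutation has an even number of odd cells. But $P_4$ and $Y$ together have exactly one odd cell in each of the nine boxes.
\end{proof}

In the next three subsections the design has 25 points and no 6-block, and its 7-blocks are concurrent. We assume that every nontrivial word has norm at least 15, and seek a contradiction. When $e=0$, the pattern on a 7-block is $(2,2,2)$, $(3,3,0)$, $(4,1,1)$ or $(6,0,0)$. Let $h=0,1,2,4$ respectively. By adding the word of that block we can make $f$ nonzero on exactly $4-h$ of its points other than $o$.

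\subsection{Three or four 7-blocks}
Fix three 7-blocks. Let $m'$ be the number of support points among the six remaining points, which lie in four classes. A nontrivial word with $e=0$ has $m'+12-\sum h\ge15$, and the left side is divisible by 3. So if $m'\le4$, then either $m'=3$ and $\sum h=0$, or $m'=4$ and $\sum h=1$. Apply Lemma \ref{seven}, taking two blocks with $h=0$ as rows and columns. The first case is impossible, since the third 7-block is a class with six members. In the second case the four support points form a class.

With four 7-blocks, $e$ is always zero, and Lemma \ref{dim} gives a nontrivial word. It has $16-\sum h=15$, summing over all four blocks. This is the impossible first case.

With three 7-blocks, take a plane of words whose nonzero members are nontrivial. If $e$ is not identically zero on it, all four classes are nonempty, so two of them have one member and none has four. A nonzero word of the plane with $e=0$ then has $m'\le4$, a contradiction. If $e$ is identically zero, the four words of the plane, up to sign, have $m'\ge4$ and total at most 18. Two of them have $m'=4$, so both are supported on the one class of size four. Then the total is at most 12, a contradiction.

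\subsection{Exactly two 7-blocks}
There are 12 permutations, in classes of size at most 4. Take a 3-dimensional space $W$ whose nonzero words are nontrivial. Sums below run over its 13 nonzero words up to sign. When $e\ne0$ the patterns are $(3,2,1)$, $(4,2,0)$, $(5,1,0)$, and we set $h=0,1,2$ respectively. Let $h_1,h_2$ refer to rows and columns. Making the most frequent values zero gives
\begin{equation}\label{mh}
m\ge7+h_1+h_2\ \text{ if }e=0,\qquad m\ge8+h_1+h_2\ \text{ if }e\ne0 .
\end{equation}
The two sides of the first inequality are congruent modulo 3. We also have $\sum m\le12\cdot9=108$.

Let $\pi$ be the number of pairs of rows with equal values. Each pair is equal in at least four words, so $\sum\pi\ge60$. If $e\ne0$, then $3h_1=\pi-4$. If $e=0$, then $3h_1\ge\pi-3$, with equality except for $(4,1,1)$. On the words with $e=0$, the sum $q_1$ of $f^2$ over the rows is a quadratic form over $\F_3$, and $q_1\equiv1-h_1$. The same statements hold for columns, with a form $q_2$.

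Call a word of $W$ \emph{light} if $e=0$ and $m=7$. Lemma \ref{seven} applies to it, and we call the second class there its \emph{main} class. Two light words $f\ne\pm g$ span a plane in which $m$ totals at least 28. So together they involve at least ten permutations, and hence at least three classes.

Their main classes also differ. Suppose not, and choose signs so that both have $\sigma=3$. They cannot agree up to sign on the main class, as that gives a word with $m=6$. So $f-g$ has $m=8$ and nonzero class sums $3,-3$, and \eqref{M} equals 30. By \eqref{mh} one of its patterns, say on the rows, is $(3,3,0)$. Each column of $M$ then has sum zero and two residues three times each, so its sum of squares is at least 6. This gives $36\le30$.

\emph{Suppose $e$ is not identically zero on $W$.} Four words have $e=0$ and nine do not, so $\sum h_i\ge4$. Then \eqref{mh} gives $\sum m\ge108$, and equality holds throughout. In particular $(4,1,1)$ does not occur, so the binary form $q_i$ omits the value 2.

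The form $q_i$ is not zero. Otherwise $\sum h_i=4$ would force four patterns $(3,3,0)$. Two such words split the six points in the same way, as they are orthogonal, and so some combination has pattern $(6,0,0)$. Hence $q_i=1$ on three of the four words, and at least two words are light. They need two classes of size 4 and another of size at least 3. But all five classes are nonempty, which requires 13 permutations.

\emph{Suppose $e$ is identically zero on $W$.} Now $\sum h_i\ge7$ and $\sum h_1+\sum h_2\le17$, so $\sum h_i\le10$. The numbers of words on which a ternary quadratic form takes the values $1,0,2$ are
\[(9,4,0),\ (6,4,3),\ (0,13,0),\ (3,7,3),\ (6,1,6),\ (3,4,6),\ \text{or }(0,4,9).\]
Only the first two allow $\sum h_i\le10$, and the second forces $\sum h_i=10$. So we may assume that $q_1$ is of the first kind, the square of a linear form. If $q_2$ is of the second kind, then \eqref{mh} is always an equality, and at least three words have $q_1=q_2=1$. If $q_2$ is of the first kind, at least six words have $q_1=q_2=1$, and \eqref{mh} is strict for at most one word. Either way there are three light words.

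The classes therefore have sizes $4,4,4$. Each is the main class of one of the three words, and carries the values $1,1,1,0$ of another. On a given class, one of the two signed sums of these two words has only two nonzero values, and the other has three. So some signed sum of all three words has $m\le7$ and involves three classes. This contradicts \eqref{mh} or Lemma \ref{seven}.

\subsection{At most one 7-block}
Suppose there is a 2-block $\{p,q\}$, or a 1-block $\{q\}$. In the second case let $p$ be any other point. If there is a 7-block, we can arrange that $p$ is on it. The words with $f(p)=0$ form a space of dimension at least 4, and its nonzero members are nontrivial. They have $f(q)=\gamma$, so the norm is the weight on the other 23 points. This contradicts Lemma \ref{codes}.

\subsection{Summary}
\begin{proof}[Proof of Proposition \ref{exists}]
By Lemma \ref{tri} the 7-blocks are concurrent. If there are four or more, keep only the 25 points on four of them. If there are one, two or three, delete points outside them until 25 remain. No 6-block is created. When there is one 7-block we have $a_0=0$, so \eqref{c3} supplies a block of size 1 or 2.

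Now let there be no 7-block. If $v\ge26$, keep 26 points. Since $20\nmid54$, \eqref{c1} gives a nonempty block of size at most 3. We can then delete one more point and leave a block of size 1 or 2. If $v=25$ and $a_1=a_2=0$, then \eqref{c3} gives $a_0\ge2$, which is the stated exception.

In all other cases the subsections above give a nontrivial word of norm at most 12 in the subdesign. Lemma \ref{short} shows that it has type I or II.
\end{proof}

\section{Extending a Short Word}\label{extend}
In this section the design is saturated and $v\ge25$. Points not in the support of the given word are \emph{outside} points.

\subsection{Words of type II}
\begin{proposition}\label{II}
If there is a word of type II, there is a word of type I.
\end{proposition}
\begin{proof}
Let $f$ have type II. If one of the blocks $oAaXx$, $oBbYy$, $oCcZz$ contains an outside point, it is a 7-block $\Omega$. Then $f-1_\Omega$ has type I by Lemma \ref{short}. So assume none does.

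By \eqref{xi}, each of the at least 12 outside points is on two angles. It is therefore on two edges and three singles. Its edges contain both positive letters of one index, its \emph{apex}. Its singles are at $o$ and at the two uncovered positive letters. A 7-block meets the three blocks above, so it is an edge or a single at $o$.

\medskip\noindent\textbf{Case 1: an edge $\Omega$ is a 7-block.} We may take $\Omega=AB$. Its four outside points, labelled 1 to 4, meet every block that misses $A,B,Z$ exactly once. Up to exchanging the indices 1 and 2, this forces their other blocks to be
\[
\begin{array}{ll}
1:\ aC,\ xz,\ XY,\ b_1,\ c_1,\ o_1\qquad&2:\ bC,\ Xy,\ Yz,\ a_2,\ c_2,\ o_2\\
3:\ bc,\ xY,\ yz,\ a_3,\ C_3,\ o_3&4:\ ac,\ Xz,\ xy,\ b_4,\ C_4,\ o_4 .
\end{array}
\]
Here subscripts name the singles. Any other outside point lies on exactly one block from each of these four lists. Running through the pairs of disjoint edges gives the following candidates. A bar separates alternatives, and $A,B$ denote unspecified singles. The right half is the image of the left under the symmetry $C\leftrightarrow c$, $X\leftrightarrow x$, $Y\leftrightarrow y$, $1\leftrightarrow4$, $2\leftrightarrow3$.
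\[\footnotesize
\begin{array}{r|lll||r|lll}
1&Ac,BC&xz,YZ&b_4a_2o_3\mid b_4a_3o_2&1'&AC,Bc&Xz,yZ&b_1a_3o_2\mid b_1a_2o_3\\
2&Ac,BC&xZ,Yz&a_3b_1o_4\mid a_3b_4o_1&2'&AC,Bc&XZ,yz&a_2b_4o_1\mid a_2b_1o_4\\
3&aB,AC&XZ,xy&b_1c_2o_3&3'&aB,Ac&xZ,XY&b_4C_3o_2\\
4&aB,AC&xZ,Xy&b_4c_1o_3&4'&aB,Ac&XZ,xY&b_1C_4o_2\\
5&Ab,BC&YZ,xy&a_2c_1o_3\mid a_3c_1o_2\mid a_3c_2o_1&5'&Ab,Bc&yZ,XY&a_3C_4o_2\mid a_2C_4o_3\mid a_2C_3o_4\\
6&Ab,BC&yZ,xY&a_2c_1o_4&6'&Ab,Bc&YZ,Xy&a_3C_4o_1\\\hline
7&ab,BC&Yz,xy&Ac_1o_3&7'&ab,Bc&yz,XY&AC_4o_2\\
8&ac,BC&xZ,yz&Ab_1o_2&8'&aC,Bc&XZ,Yz&Ab_4o_3\\\hline
9&Ab,aC&XZ,xY&Bc_2o_4&9'&Ab,ac&xZ,Xy&BC_3o_1\\
10&Ac,bC&YZ,Xz&Ba_3o_1&10'&AC,bc&yZ,xz&Ba_2o_4\\\hline
11&ac,bC&XZ,yz&ABo_1&11'&aC,bc&xZ,Yz&ABo_4
\end{array}
\]
We need eight candidates, any two of which share exactly one block. Let $g_1,\dots,g_4$ be the numbers taken from the four bands of the table. The first band has six pairs of edges, so $g_1\le6$.

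Every row of the second band conflicts with every row of the third. Rows $7,8'$ conflict, and so do $7',8$, whence $g_2\le2$. Rows $9,10,10'$ cannot all occur: they would lie on the same single at $B$, while $9$ and $10'$ share $o_4$. So $g_3\le3$, and $g_2+g_3\le3$.

Rows $7$ and $8$ each exclude $3',4'$. Row $9$ excludes $3,4,3',4'$, and row $10$ excludes $1,2,3,4$. By symmetry, $g_2>0$ gives $g_1\le5$, and $g_3>0$ gives $g_1\le4$. So there are at most seven points if $g_4=0$.

In the first band, row $11$ allows only $2,3,5,4',6'$, among which $3,4'$ conflict and $5,6'$ conflict. So $g_4=1$ gives $g_1\le3$, and $g_4=2$ gives $g_1=0$. Again there are at most seven points.

\medskip
From now on each edge has at most two outside points. So there are exactly 12 outside points, two on each edge. Four have each apex, and four lie on the singles at each positive letter.

\medskip\noindent\textbf{Case 2: a single $\Omega$ at $o$ is a 7-block.} Code capitals by 0 and small letters by 1, and compute in $\F_2$. Let $\{i,j,k\}=\{1,2,3\}$. A point with apex $k$ has three blocks \emph{at $j$}: an edge $(e_i,e_k)$, an angle $(n_i,n_k)$, and a single at the letter of index $j$ with code $n_i+e_k+1$. Its edge and angle at $i$ are then
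\[(n_i+e_k,\ e_k+1)\quad\text{and}\quad(e_i+e_k+1,\ n_k+1),\]
where the first entries have index $j$.

The six outside points of $\Omega$ cover each edge and angle once, and two have each apex. At $j$, the pairs with apex $i$ and apex $k$ use complementary edges, so the differences within the two pairs agree. The same holds for angles. Thus there are common differences $\epsilon_i$ of the $e_i$ and $\nu_i$ of the $n_i$, and $\nu_i=\epsilon_j+\epsilon_k$. At most one $\epsilon_i$ and at most one $\nu_i$ is zero. So we may assume $\epsilon=\nu=(0,1,1)$. After changing cases, the points with apex 1 have $e_1=n_1=1$ at 3. The code of their single at 3 then equals their $n_2$. The other points of $\Omega$ are $p_t$ (apex 2) and $q_t$ (apex 3), for $t\in\F_2$, as shown below for some constant $\lambda$. The last row is a point $r$ with apex 2 that is not on $\Omega$.
\[
\begin{array}{c|cc|cc}
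&\text{at 3: }(e_1,e_2,n_1,n_2)&\text{single}&\text{at 1: }(e_2,e_3,n_2,n_3)&\text{single}\\\hline
p_t&(0,t,0,t+\lambda)&t+1&(t+1,t,t+\lambda+1,t+1)&1\\
q_t&&&(t+1,t+1,t,t+\lambda+1)&0\\
r&(e,t,n,t')&n+t+1&(t+1,t+n,t'+1,e+t+1)&e+1
\end{array}
\]
The point $r$ must meet both $q$'s at 1 and both points with apex 1 at 3. So it meets exactly one $p$ at 1, and the other $p$ at 3. At 3, its edge meets a $p$ exactly when $e=0$, and its angle exactly when $n=0$. At 1, its edge, single and angle meet a $p$ exactly when $n=0$, $e=0$ and $t'=t+e+\lambda$ respectively. There are four possibilities.
\begin{itemize}\itemsep0pt
\item If $(e,n)=(0,0)$, it meets a $p$ twice at 3.
\item If $(e,n)=(1,0)$, then $t'=t+\lambda$, and it meets $p_t$ at both 1 and 3.
\item If $(e,n)=(1,1)$, then $t'=t+\lambda+1$, and it meets $p_{t+1}$ at both 1 and 3.
\item If $(e,n)=(0,1)$, then $t'=t+\lambda+1$, and it meets $q_t$ and $q_{t+\lambda}$. So $\lambda=1$ and $t'=t$. Its angle and single at 3 then meet the same point with apex 1.
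\end{itemize}
Each is a contradiction.

\medskip\noindent\textbf{Case 3: there is no 7-block.} There is no empty block, since $\gamma=1$. So $a_5=33-a_2-3a_1$ by \eqref{c2}. The 5-blocks include the first three blocks and the twelve edges. The four angles with given indices carry eight outside points in all. So at most two of them are 5-blocks, and at most one is a 2-block. The singles at a letter carry four outside points, and those at $o$ carry twelve.

If $a_1=0$, then $a_5\le15+6+2$, so $a_2\ge10$. There are at most three 2-blocks among the angles, one at each positive letter, and one at $o$. So all of these occur. The outside point of the 2-block at $o$ then has block sizes adding up to at most $2+4+4+4\cdot5<31$, which is impossible.

If $a_1=1$, then $a_5\le15+6+3$, so $a_2\ge6$. The words with $\gamma=0$ form a space of dimension at least 4. They vanish on each 1-block and take opposite values on each 2-block. So whether $a_1=1$ or $a_1\ge2$, Lemma \ref{codes} gives such a word of norm at most 12. It has type I.
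\end{proof}

\subsection{Words of type I}
\begin{proposition}\label{I}
Up to isomorphism, at most three saturated designs with $v\ge25$ have a word of type I and fewer than three empty blocks. Each has $v=25$.
\end{proposition}

\subsubsection*{Coordinates}
Label the positive triples by $\F_4$. A positive point becomes a 2-subset of $\F_4$, and we call the sum of its elements its \emph{direction}. Label the negative triples likewise, so that each quad consists of the four points of one direction. A positive and a negative point of different directions lie on a \emph{link}, a block with no other point of the support. Its \emph{slope} is the negative direction divided by the positive one, either $\w$ or $\w^2$. The 8 triples, 3 quads and 24 links are the \emph{base blocks}. The other eight blocks are \emph{colours}.

Given $(\alpha,\beta)\in\F_4^2$ and a \emph{shape} $(i,j)\in\{0,1\}^2$, take the three positive points that avoid $\alpha$ (if $i=0$) or contain $\alpha$ (if $i=1$). Take three negative points in the same way from $\beta$ and $j$. Joining them by links of one slope gives a \emph{half}, with \emph{position}
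\[(x,y)=\Bigl(\frac{\beta+\w\alpha}{1+\w},\ \frac{\beta+\w^2\alpha}{1+\w^2}\Bigr).\]
The base blocks through an outside point partition the support, and include equally many positive and negative triples. So an outside point has one of these forms.
\begin{itemize}\itemsep0pt
\item[$T$:] The triples $\alpha,\beta$, a half of shape $(0,0)$, and two colours. We write $T^+$ for slope $\w$ and $T^-$ for slope $\w^2$.
\item[$M$:] A half of each slope, with the same position and complementary shapes, and one colour. Its \emph{class} is $\ca,\cb,\cc,\cd$ when the half of slope $\w$ has shape $(0,0),(1,0),(0,1),(1,1)$. The classes $\ca,\cd$ are \emph{even} and $\cb,\cc$ are \emph{odd}. Different classes of the same parity are \emph{opposite}.
\item[$F$:] Six links of slope $\w$ (for $F^+$) or $\w^2$ (for $F^-$), and one colour.
\item[$Q$:] One quad, two links of each slope, and two colours.
\item[$Z$:] The three quads and four colours.
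\end{itemize}
Let $\mu,\tau^\pm,\varphi,q,\zeta$ count these forms, and put $\tau=\tau^++\tau^-$. Then $\zeta\le1$, and the \emph{total} $\mu+\tau+\varphi+q+\zeta$ is at least 13. Two outside points are \emph{adjacent} if they share no base block. Adjacent points have exactly one common colour, and other pairs have none. We view a $T$ or a $Q$ as an edge joining its two colours.

Two positions are either equal ($O$), or lie on a line of one of five kinds. These have constant $\alpha$ ($V$), $\beta$ ($H$), $x+y$ ($D$), $x$ ($P$), or $y$ ($N$). The lines $V$ and $H$ have $\Delta y=\w\Delta x$ and $\Delta y=\w^2\Delta x$. Three non-collinear positions determine three different kinds of line.

If $\alpha=\alpha'$, the positive points chosen by $(\alpha,i)$ and $(\alpha',i')$ are the same when $i=i'$, and disjoint otherwise. If $\alpha\ne\alpha'$, the two choices share the point of direction $\alpha+\alpha'$ when $i=i'$, and points of the other two directions otherwise. This gives the numbers of common base blocks below, where $\times$ means at least two and is forbidden.
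\[\small
\begin{array}{l|cccccc||l|cccccc}
&O&V&H&D&P&N&&O&V&H&D&P&N\\\hline
\text{equal classes}&\times&\times&\times&0&1&1&T^+,\ca&\times&1&1&0&1&0\\
\ca\cb\text{ or }\cc\cd&0&0&\times&\times&1&1&T^+,\cb&0&0&\times&1&0&1\\
\ca\cc\text{ or }\cb\cd&0&\times&0&\times&1&1&T^+,\cc&0&\times&0&1&0&1\\
\ca\cd\text{ or }\cb\cc&0&0&0&\times&\times&\times&T^+,\cd&0&0&0&1&\times&1\\
T^+,T^+&\times&\times&\times&0&1&0&T^-,\ca&0&0&0&1&1&\times\\
T^-,T^-&\times&\times&\times&0&0&1&T^-,\cb&0&\times&0&1&1&0\\
T^+,T^-&\times&1&1&0&0&0&T^-,\cc&0&0&\times&1&1&0\\
&&&&&&&T^-,\cd&\times&1&1&0&0&1
\end{array}
\]
Relabelling, and changing the sign of $f$, allow us to translate, scale and conjugate positions. They also give the \emph{mirror} $x\leftrightarrow y$, which exchanges $P$ with $N$, $V$ with $H$, the signs $\pm$, and $\ca$ with $\cd$.

The four links with a given slope and positive direction form two \emph{diagonals}, that is, pairs of disjoint links. Two points cannot share a diagonal. Identify a diagonal of slope $\w$ with the set of the two values of $x$ for which a half of shape $(0,0)$ uses one of its links. For slope $\w^2$ use $y$. A $Q$ is then a pair $(\Pi,\Pi')$ of 2-subsets of $\F_4$, both with the direction of its quad. The numbers of base blocks it shares with a $T^+$, a $T^-$, an even $M$ and an odd $M$ are
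\[[x\in\Pi],\qquad[y\in\Pi'],\qquad[x\in\Pi]+[y\in\Pi'],\qquad[x\notin\Pi]+[y\notin\Pi'] .\]
An $F^+$ is a set of three 2-subsets, one of each direction, so they all contain or all avoid some element. It shares with a $T^+$ or an even $M$ one link for each subset containing $x$. It shares with an odd $M$ one link for each subset avoiding $x$. It is adjacent to every $T^-$, $F$, $Q$ and $Z$.

Two $Q$'s of different directions are adjacent. Two of the same direction form a \emph{complementary pair} $(\Pi,\Pi')$, $(\bar\Pi,\bar\Pi')$, which excludes every $F$. No quad is a 6-block. So either $Z$ occurs and the $Q$'s come in complementary pairs, or $Z$ does not occur and the $Q$'s have distinct directions. A complementary pair confines $x+y$ to two values on the $M$'s.

\subsubsection*{The points of form $M$}
\begin{lemma}\label{ML}\hfill
\begin{enumerate}\itemsep0pt
\item[(1)] A colour has at most four $M$'s. Opposite classes have the same colour. If the $M$'s have two colours, each occupies at most two positions. If they have three or more, they lie on one $P$- or $N$-line, with one colour for each occupied position.
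\item[(2)] An even and an odd $M$ at one position exclude every $F$, and one sign of $T$. Classes $\ca$ and $\cd$ at one position exclude every $T$.
\item[(3)] If class $\ca$ occurs at $(0,0)$ and $(1,1)$, then every $T^+$ has $y\notin\F_2$, and every $T^-$ has $x,y\notin\F_2$.
\item[(4)] If $M$'s occupy three positions of a $D$-line, then $\tau\le4$. If they occupy four, then $\tau=0$.
\item[(5)] If $\tau^+=\tau^-=3$, two $M$'s of the same colour either are $\cb,\cc$ at one position, or are $\ca,\cd$ at different positions.
\end{enumerate}
\end{lemma}
\begin{proof}
The $M$'s of one colour use disjoint sets of six links. Those of different colours are $P$- or $N$-related. This gives (1). Two $M$'s of the same colour must have the same table entry with each $T$, which gives (2) and (3). In (4) the $M$'s have one class. A $T$ on the line must be at the vacant position. A $T$ off it must be, up to the mirror, a $T^+$ that is $N$-related to the vacant position.

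For (5), by (2) and symmetry there are four pairs to exclude.

\emph{Class $\ca$ at $(0,0)$ and $(1,1)$.} By (3) the three $T^-$ form a path of colours, whose end edges have the same $y$. At least two $T^+$ have $x\in\F_2$. Each of these is adjacent to just those $T^-$ that have its $y$. It cannot meet the middle edge alone, so it joins the two ends of the path. Then two $T^+$ share two colours.

\emph{Class $\cb$ at $(0,0)$ and $(1,1)$.} A $T^+$ is at $(\w,\w)$, $(0,\w^2)$, $(\w^2,\w^2)$ or $(1,\w)$. The first two are $H$-related, and so are the last two. Hence $\tau^+\le2$.

\emph{Classes $\ca,\cb$, $V$-related.} The relations of a $T^-$ to them are $(V,O)$, $(H,N)$, $(D,P)$ or $(P,D)$. The first two would have a common colour but are $N$-related. The last two are $V$-related. Hence $\tau^-\le2$.

\emph{Classes $\cb,\cc$, $V$-related.} The relations of a $T^+$ to them are $(V,O)$, $(P,H)$, $(D,N)$ or $(N,D)$. The first two are $H$-related and the last two are $V$-related. Hence $\tau^+\le2$.
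\end{proof}

\subsubsection*{Proof of Proposition \ref{I}}
Since fewer than three blocks are empty, at least six colours are used.

\medskip\noindent\textbf{Case 1: $q\ge4$.} Here $Z$ occurs and no $F$ does. We may assume that $(\Pi,\Pi)$ occurs for all $\Pi$ of directions $1$ and $\w$. These four $Q$'s form a 4-cycle on the colours not on $Z$. Label those colours by $\F_4$, so that $(\Pi,\Pi)$ has the colours $\bar\Pi$. Then a $T^+$ has the colour $x$ and a $T^-$ has the colour $y$, and each also has one colour of $Z$. Every $M$ has $x+y=\w^2$, so all $M$'s have one colour.

Two $T^+$ cannot have the same $x$. So they are adjacent, and all $T^+$ share one colour of $Z$. The same holds for the $T^-$. If only one colour of $Z$ is involved, then $\tau\le4$. Otherwise a $T^+$ at $(x,y)$ and a $T^-$ at $(x',y')$ are $V$- or $H$-related exactly when $x\ne y'$. Each $T$ is so related to at most two of the other sign, so $\tau^\pm\le3$.

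Suppose $\tau=6$. The $T^+$ and the $T^-$ then use the same three labels, which after a translation are the nonzero ones. The $T^+$ lie on an $N$- or $D$-line, and the $T^-$ on a $P$- or $D$-line. For $x\ne y'$ the differences $\Delta x$, $\Delta y$, $\Delta x+\Delta y$ must all be nonzero. This forces both lines through the origin, and they cannot both be $D$-lines. Up to the mirror,
\begin{equation}\label{sol}
T^-\text{ is at }(0,t),\qquad T^+\text{ is at }(t,0)\text{ or else at }(t,t),\qquad t\ne0 .
\end{equation}

Let $q=4$, so that $\mu+\tau\ge8$. If $\mu\ge3$, this contradicts Lemma \ref{ML}(2) or (4). So $\mu=2$ and $\tau=6$, and by (5) the $M$'s are $\cb,\cc$ at one position. They have the same entry with all three $T^+$. By the table their position is the origin, contrary to $x+y=\w^2$.

Let $q=6$. If the third pair has $\Pi'=\Pi$, no $M$ is possible. If it has $\Pi'=\bar\Pi$, its colours exclude one sign of $T$. So one of the forms $M,T^+,T^-$ is absent, and we can arrange that it is $M$, as follows. The quads are 7-blocks $\Omega_1,\Omega_2,\Omega_3$ through $Z$. For a block not through $Z$, subtract the value of $f$ at its point on $\Omega_2$ from the value at its point on $\Omega_1$. The result is 0 for triples and colours, and $\pm1$ for links according to slope. The three forms each avoid a different one of these three results. So replacing $f$ by the type I word $f+1_{\Omega_1}-1_{\Omega_2}$ permutes the forms cyclically.

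Now $\mu=0$ and $\tau=6$. The third pair has $\Pi'=\Pi$ and colours $\bar\Pi$. So \eqref{sol} gives at most \textbf{two designs}, each with 25 points.

\medskip
From now on $q+\zeta\le3$. No two $T^+$ are $V$- or $H$-related. So if there are four, they fill a $P$-, $D$- or $N$-line, or form a parallelogram, which we may take to be $\F_2^2$.

\medskip\noindent\textbf{Case 2: four $T$'s of one sign fill a line.} Say they are $T^+$. On a $P$-line they are disjoint edges that cover all eight colours. An $M$ or $F$ would be adjacent to exactly one of them, and a $Q$ to two. None of this is possible, so the total is at most 9.

On a $D$- or $N$-line they form a star. Every $T^-$ and every $Q$ is adjacent to exactly two of them, so it joins two leaves. Every $M$ is adjacent to exactly one, so it has a leaf. No $F^+$ is possible, and an $F^-$ has the centre. Since a sixth colour is used, $Z$ occurs and has the centre but no leaf. Then there is no $M$ or $T^-$, and the total is at most $4+2+3$.

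\medskip\noindent\textbf{Case 3: four $T$'s of one sign form a parallelogram.} Let the $T^+$ be at $\F_2^2$. They form a 4-cycle of colours, in which $P$-related points are opposite edges. Nothing can be adjacent to two opposite edges only. So every $T^-$ has $x\notin\F_2$, and every $Q$ has direction 1. There is no $F^-$ and at most one $F^+$, whose subsets have a common element. A $T^-$ with $y\in\F_2$ has the colour common to the two $T^+$ with that $y$, so there is at most one for each such $y$.

Every $V$-line and $H$-line contains a $T^+$. So an odd $M$ would have the position of a $T^+$ and be adjacent to opposite edges, which is impossible. For the same reason $\ca$ and $\cd$ cannot both occur, as the $T^+$ on their $V$- or $H$-line has different entries with them. So the $M$'s have one even class, and $\mu\le4$. If $Z$ and a complementary pair occur, then $\mu+\tau^-\ge6$. Otherwise $q+\zeta+\varphi\le2$ and $\mu+\tau^-\ge7$. In particular $\mu,\tau^-\ge2$.

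Suppose $\tau^-=4$. By Case 2 the $T^-$ fill $\{x,y\notin\F_2\}$, and by the mirror we may assume the class is $\ca$. An $M$ then has $x\notin\F_2$ and $y\in\F_2$. It is adjacent to two $T^+$ and two $T^-$ that are not all mutually adjacent, a contradiction. So $\tau^-\le3$ and $\mu\ge3$.

Suppose the $M$'s have distinct colours. They lie on a $P$- or $N$-line, so there is no complementary pair. Hence $\mu=4$, $\varphi=1$ and $q+\zeta=1$. The $Q$ or $Z$ has all its colours among those of the $M$'s, and it has the colour of the $F^+$. But the $F^+$ is adjacent to no even $M$, a contradiction.

So two $M$'s have the same colour, and they are $D$-related. Apply Lemma \ref{ML}(3), translated and scaled. For class $\cd$, its mirror image forces every $T^-$ to have $x\in\F_2$, which is false. For class $\ca$, the pair lies in $G=\{x\in\F_2,\ y\notin\F_2\}$, and every $T^-$ has $y\in\F_2$. Thus $\tau^-=2$ and $\mu=4$, and $Z$ and a complementary pair occur. The $M$'s have at most two colours, so they fill $G$. The $Q$'s are $(\F_2,\F_2)$ and its complement.

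The two $T^-$ are adjacent, so they have the same colour of $M$'s. This rules out equal $x$, and after a translation they are at $(\w,0)$ and $(\w^2,1)$. All colours are now forced. The point $Z$ has the two colours of the $M$'s and the two colours of the cycle not on a $T^-$. One $Q$ has the other two colours of the cycle, and the other $Q$ has the last two colours. This gives at most \textbf{one design}, with 25 points.

\medskip\noindent\textbf{Case 4: $\tau^+,\tau^-\le3$.} We show that the total is at most 12.

\emph{No position carries both an even and an odd $M$.} Otherwise Lemma \ref{ML}(2) gives $\varphi=0$ and $\tau\le3$, so $\mu\ge7$. Four $M$'s of one colour on two positions would include all four classes and exclude any other colour. So there are at least three colours, and the $M$'s lie on a line. An opposite pair at one position would give $\mu\le6$. Hence $\mu\le8$, and three positions carry both parities. A $Q$ needs $[x\in\Pi]+[y\in\Pi']=1$ at each of these, but that holds at only two positions of the line. So $q=0$, and the total is at most $8+3+1$.

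\emph{We have $\mu\le4$.} An opposite pair at one position admits no third $M$ of its colour elsewhere. So if $\mu\ge5$, the $M$'s lie on a line, say $x=0$. There is an opposite pair, say at the origin, and the other three positions carry one class of the other parity. Two $F$'s of the same sign exclude every $M$, so $\varphi\le2$. If the pair is $\ca,\cd$, then $\tau=0$ and the total is at most 10.

Let the pair be $\cb,\cc$. Some $F$ or $Q$ must occur. At most one $T^+$ has $x=0$, since each such point has the colour of the origin. An $F$ must be an $F^-$ with that colour, and then every $T^+$ has $x=0$. A $Q$ must have $\Pi'=\{0,i\}=\bar\Pi$, and its colours are those of the $M$'s with $y\notin\{0,i\}$. A $T^+$ with $x=t\ne0$ is adjacent to this $Q$ exactly when $t=i$. It is $D$- or $N$-related to the origin. So among the $M$'s it is adjacent only to the one with $y=t$ (for class $\ca$), or to the two with $y\notin\{0,t\}$ (for class $\cd$). Either way it has the wrong number of colours in common with the $Q$. Hence $\tau\le4$. An $F$ and a $Q$ have no common colour here, so they cannot both occur. The total is at most 12.

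\emph{We have $\varphi=0$.} Let an $F^+$ occur. A second $F^+$ would exclude all $M$, $T^+$ and $Q$, leaving a total of at most 8. If an $F^-$ also occurs, every $T$ has the common colour of the two. Being adjacent to the $F^+$ fixes the $x$ of a $T^+$, so $\tau^+\le1$. Likewise $\tau^-\le1$, and the total is at most 11. So $\varphi=1$, and we need two $Q$'s of different directions. Every $T^-$ is adjacent to both, which fixes its $y$. So $\tau^-\le1$, and the total is at most 12.

It remains to exclude $\mu=4$, $\tau^+=\tau^-=3$, $q+\zeta=3$. By Lemma \ref{ML}(5), no colour has three $M$'s. If all four $M$'s are even, they have four different colours. If there are only two colours, they carry $\cb,\cc$ and $\ca,\cd$. In every case $x+y$ takes at least three values on the $M$'s. So there is no complementary pair, and there are three $Q$'s of distinct directions.

Their colours form a triangle or a star. They form a star if some $M$ or $T$ is adjacent to exactly one or three of them. After a translation, the sets $\Pi$ either all contain 0 or all avoid 0, and so do the sets $\Pi'$. Up to the mirror there are three possibilities.

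\emph{The $\Pi$ contain 0 and the $\Pi'$ avoid 0.} A $T^-$ shows that the $Q$'s form a star. An $M$ with $x\ne y$ is either forbidden or adjacent to exactly two $Q$'s, which is impossible in a star. So all four $M$'s lie on a $D$-line and have one colour, a contradiction.

\emph{All contain 0.} An even $M$ is adjacent to one $Q$. An odd $M$ has $xy=0$ and is adjacent to one or three. So the $Q$'s form a star that contains the colours of all $M$'s, and even $M$'s have leaves. A $T^+$ with $x\ne0$ joins two leaves, as does a $T^-$ with $y\ne0$. So at least three $T$'s have no colour in the star. Those of one sign are disjoint edges on four colours, so both signs occur among them. An odd $M$ would be adjacent to one of them. So the four $M$'s are even and need four leaves, a contradiction.

\emph{All avoid 0.} The $Q$'s form a star. Label its centre 0, and label each leaf by the direction of its $Q$. A $T^+$ has the colour $x$ and a $T^-$ has the colour $y$, and each also has one colour outside the star. As in Case 1, the $T^+$ have distinct $x$ and a common outer colour, and similarly for the $T^-$.

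An odd $M$ has distinct nonzero coordinates $x,y$ and the colour $x+y$. A $T^+$ with this $x$, or a $T^-$ with this $y$, would be adjacent to it without having its colour. So some $T^-$ has the colour $x$ and no $T^+$ does. That $T^-$ is adjacent to some $T^+$, so the two outer colours coincide. Then the $T^+$ and the $T^-$ with colour 0 share two colours, a contradiction.

So the four $M$'s are even. They have $xy=0$ and carry the four colours of the star, so they fill an axis, say $x=0$. A $T^+$ with $x\ne0$ is adjacent to two of them, although it has only one colour in the star. This contradiction proves Proposition \ref{I}.\qed

\section{Empty Blocks}\label{empty}
Let the design be saturated, with $v=25$ and an empty block $E$. It has no 7-block. Let $\mathcal V$ be the rational orthogonal complement of the vectors $\ell_p$ and $w$ of Lemma \ref{dim}, with the form multiplied by 6. It is positive definite of dimension 18. The projections $u_B$ of the unit vectors satisfy
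\[u_B\cdot u_B=7-|B|,\qquad u_B\cdot u_C=1-|B\cap C|\quad(B\ne C).\]
The vector $z=\sum_{B\ni p}u_B$ does not depend on $p$, and $z\cdot z=18$, $z\cdot u_B=7-|B|$. For $y\in\mathcal V$ put $y_B=y\cdot u_B$ and $t=y\cdot z$. Then
\begin{equation}\label{frame}
\sum_{B\ni p}y_B=t,\qquad\sum_By_B=7t,\qquad\sum_By_B^2=t^2+6\,y\cdot y .
\end{equation}
The vectors of the 5-blocks are roots, that is, they have $u_B\cdot u_B=2$. Let $\Gamma$ be the graph on the 5-blocks in which disjoint blocks are adjacent. It has no 5-clique, since five disjoint 5-blocks and two empty blocks would give a new point whenever $a_0\ge2$, the only case we consider.

\begin{lemma}\label{minus}
Every root $y$ in the lattice generated by the 5-blocks has $|y_E|\le1$.
\end{lemma}
\begin{proof}
We have $t=2y_E$ and $t^2\le36$. If $t=6$, then $z=3y$ and $y_E=7/3$, which is absurd. If $t=4$, then $\sum y_B(y_B-1)=0$, although $y_E=2$.
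\end{proof}

\subsection{Three empty blocks}
\begin{proposition}\label{three}
Up to isomorphism, at most one saturated design has $v\ge25$ and $a_0\ge3$. It has $v=25$.
\end{proposition}
\begin{proof}
Blocks have at most 5 points, so $v\le29$. Then \eqref{c1} forces $v=25$ and $a_0=3$, and all other blocks have size 4 or 5. Each point is on three 5-blocks, so $\Gamma$ is 4-regular on 15 vertices. Exactly four blocks miss two given 5-blocks that meet, and only one of the four is nonempty. So non-adjacent vertices have at most one common neighbour. No vertex $R$ has three mutually non-adjacent neighbours $A,B,C$, by Lemma \ref{minus} applied to $u_A+u_B+u_C-u_R$.

Hence $\Gamma$ is the line graph of a graph of girth at least 5, in which each edge has end degrees $3,3$ or $2,4$. A component of the second kind would have at least 20 edges. So this is the Petersen graph. Its vertices are the pairs from $\{a,b,c,d,e\}$, and we give the edge $\{ac,bd\}$ the colour $e$. The 5-blocks are now its edges. Their vectors are the sums of two unit vectors in $\mathbb R^{10}$, and $z$ projects to the all-one vector $\mathbf 1$.

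A 4-block misses three 5-blocks. So its projection has coordinate sum 1 and norm at most 3, and has sum 0 or 1 on each edge. Its coordinates are all integers or all halves of odd integers. It is therefore a unit vector, or $\frac12\mathbf1-1_{I_a}$, where $I_a$ is the set of four vertices containing the letter $a$. A block of the second kind misses just the edges of colour $a$. Two edges of one colour are missed by exactly one nonempty block, so there is one such block $H_a$ for each letter. Each edge is missed by twelve blocks, so there are two 4-blocks for each vertex.

The projections of the blocks through a point add up to $\mathbf1$. So each point is on an even number of the $H_a$. A point on four of them would force twelve points onto the fifth. Hence there are ten points $S_{ab}=H_a\cap H_b$. The point $S_{ab}$ lies on both blocks of the vertex $ab$. Its edges form a perfect matching of the hexagon of vertices not equal or adjacent to $ab$.

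The edge $\{ac,bd\}$ meets $H_a,H_b,H_c,H_d$. So it contains either $S_{ab},S_{cd}$ or $S_{ad},S_{cb}$. Thus one of the ten matchings determines all the others. The two choices are exchanged by a transposition of letters. Let $m_{ab}$ be the other matching of the hexagon of $ab$.

Two disjoint edges of different colours lie in exactly one of these twenty matchings. Each edge lies in two of the $m$'s, whose subscripts are disjoint, and its partners in them have four different colours. It follows that the edges through any of the other 15 points form an $m_{ab}$ or a colour class, and each of these occurs once.

Finally, the two blocks of the vertex $ab$ divide up the points $m_{ab},m_{cd},m_{ce},m_{de}$ and the colour classes $a,b$, three to each block. The points $m_{cd},m_{ce},m_{de}$ already share an edge with both colour classes. So the division is forced, and the design is determined.
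\end{proof}

\subsection{Two empty blocks}
We use three standard facts about lattices.
\begin{enumerate}\itemsep0pt
\item[(L1)] A maximal integral lattice in a rational space isometric to $\mathbb Q^n$ is unimodular \cite[Ch.~IV]{mh}.
\item[(L2)] A positive definite unimodular lattice of rank 19 with no vector of norm 1 has root system $E_6^3$, $A_{11}D_7$ or $A_7^2D_5$ \cite[Ch.~16]{cs}.
\item[(L3)] Let a nonzero vector in the span of an irreducible root system have inner product $0$ or $\pm1$ with every root. Its norm is $k(m-k)/m$ with $0<k<m$ for $A_{m-1}$, is $1$ or $m/4$ for $D_m$, and is $4/3$ for $E_6$ \cite[Ch.~4]{cs}.
\end{enumerate}

\begin{proposition}\label{two}
No saturated design has $v=25$, $a_0=2$ and $a_1=a_2=0$.
\end{proposition}
\begin{proof}
By \eqref{c2}, $a_5=21$. Let $E,E'$ be the empty blocks, and put $u=(u_E+u_{E'})/2$. Then $u\cdot u=4$, and $u\cdot u_B=1$ for nonempty $B$. The vector $z-2u$ has norm 6, is orthogonal to the 5-blocks, and has inner product $-1$ with $u$. So the projection of $u$ to the span of the 5-blocks has norm at most $4-\frac16$.

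Consider a union of components of $\Gamma$, with $n$ blocks, of which $r_p$ pass through $p$. Put $s=\sum_p(r_p-n/5)^2$. Let $\kappa$ be four times the norm of the projection of $u$ to the span of these blocks. The sum of their vectors has norm $6n-s$. So $s$ and $\kappa$ are additive over components, and
\begin{equation}\label{cost}
\frac{4n^2}{6n-s}\le\kappa\le\frac{46}3 .
\end{equation}
For the whole of $\Gamma$ this gives $s\le10$.

By Witt cancellation, $\mathcal V\cong\langle6\rangle^{18}\cong\langle1\rangle^{16}\oplus\langle3,3\rangle$. So the orthogonal complement $\mathcal V'$ of $u_E-u_{E'}$, a vector of norm 12, is $\langle1\rangle^{16}\oplus\langle3\rangle$. Hence $\mathcal V'\oplus\mathbb QA_2\cong\mathbb Q^{19}$. By (L1), some unimodular lattice $L$ in this space contains $A_2$, $u$, and all $u_B$ with $B$ nonempty.

Suppose $L$ has a vector of norm 1. Its projection $y$ to $\mathcal V'$ has norm $1$ or $\frac13$, and all $y_B$ are integers. Since $t^2\le18$, \eqref{frame} gives $|t|\le1$. If $|t|=1$, the $y_B$ describe a new point. If $t=0$, there are nonempty blocks of both signs, each of their points is on a block of the other sign, and $\sum y_B^2\le6$. So six 3-blocks form a $3\times3$ grid. For the whole of $\Gamma$, the nine points of the grid have $r_p=5$. Since $3\le r_p\le5$, at least four points have $r_p=3$. Then $s>10$, a contradiction.

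By (L2), the 5-blocks therefore lie in the orthogonal complement of $A_2$ in one of three root systems. The possibilities are
\[E_6^2A_2^2,\quad A_8D_7,\quad A_{11}D_4,\quad A_4A_7D_5,\quad A_7^2A_1^2 .\]
By Lemma \ref{minus}, (L3) gives the possible values of $\kappa$ for a component. We have $\kappa\le12$. The values strictly between 6 and 8 are $\frac{56}9,\frac{32}5,\frac{72}{11},\frac{20}3,\frac{48}7,7,\frac{15}2$, where $\frac{72}{11}$ needs rank 10 and $\frac{20}3$ needs rank 11.

A component has $s\ge4$ if $n\equiv\pm1$, and $s\ge6$ if $n\equiv\pm2\pmod5$. We claim that $s\ge4$ also for $n=5$ and $n=10$, where $s$ is even. If $s=0$, we get a 5-clique, or $\kappa=\frac{20}3$ with rank at most 10. If $s=2$, one point $p$ is above the mean and one point $q$ is below it. A 5-block of another component meets all $n$ blocks, so it contains $q$ only if it contains $p$. Then $q$ is on at most two 5-blocks, which is too few.

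By \eqref{cost}, each component has $n\le16$. Suppose one has $n\ge13$. Then $\kappa>9$, so it has rank at least 9 and lies in $A_{11}$. The other components have $\kappa\le4$, and hence $n\le5$. If $n=15$, there are at least two others, and by \eqref{cost} their values of $\kappa$ add up to more than $\frac{16}3$. This exceeds the bound $\frac{46}3$.

Otherwise every component has $s\ge4$, so there are exactly two. Their sizes are $(16,5)$, $(12,9)$ or $(11,10)$.
\begin{itemize}\itemsep0pt
\item For $(16,5)$, we have $\kappa_1>11$, so $\kappa_1\ge\frac{35}3$. Also $\kappa_2\ge\frac{50}{13}$, and the sum is too large.
\item For $(12,9)$, we have $\kappa_1\ge\frac{96}{11}$, so $6.48\le\kappa_2<6.61$. This needs rank 10.
\item For $(11,10)$, we have $\kappa_1>7.8$ and $\kappa_2>7.1$. So $\kappa_1\ge8$ and $\kappa_2\ge\frac{15}2$, and the sum is too large.\qedhere
\end{itemize}
\end{proof}

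\section{Main Theorem}\label{final}
\begin{theorem*}[\ref{main}]
A pure partial plane of order 6 has at most 25 lines. Up to isomorphism, the only ones with 25 lines are the four in the Appendix.
\end{theorem*}
\begin{proof}
Extend a design with at least 25 points to a saturated one. If it has three or more empty blocks, Proposition \ref{three} leaves one possibility. Otherwise Propositions \ref{exists} and \ref{two} give a word of type I or II, and Proposition \ref{II} gives a word of type I. Proposition \ref{I} then leaves three possibilities. All four have exactly 25 points. So no design has more than 25 points, and there are at most four with 25. The Appendix lists four that are pairwise non-isomorphic.
\end{proof}

\section{Appendix}
These are the four pure partial planes of \cite{gao}, in the same order. We return to the language of points and lines.

In the first three, the points are $0,\dots,6$ and the 36 cells of a Latin square. One line is $\{0,\dots,6\}$. The rows, columns and symbols give lines through $0$, $1$ and $2$ respectively. Three transversals pass through $3$, and three through $4$. We write a transversal as the list of its columns in rows 0 to 5. The squares, row by row, are
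\begin{align*}
L_1&=\mathtt{ABCDEF/BADCFE/EFABCD/FEBADC/CDFEAB/DCEFBA},\\
L_2&=\mathtt{ABCDEF/BAFECD/CFABDE/DEBAFC/ECDFAB/FDECBA}.
\end{align*}
\[
\begin{array}{c|c|c|c}
\text{plane}&\text{square}&\text{through }3&\text{through }4\\\hline
1&L_1&021534,\ 210453,\ 304125&053421,\ 402513,\ 514230\\
2&L_1&021534,\ 210453,\ 304125&054213,\ 413520,\ 502431\\
3&L_2&024153,\ 145320,\ 402531&031524,\ 152403,\ 504312
\end{array}
\]
The fourth plane, on the points $0,\dots,42$, has these lines.
\[\footnotesize
\begin{array}{lll}
0,1,2,15,16,17,18&0,3,4,19,20,21,22&0,5,6,23,24,25,26\\
0,7,8,27,28,29,30&0,9,10,31,32,33,34&1,3,5,27,31,35,36\\
1,4,6,28,32,37,38&1,11,12,19,23,29,33&1,13,14,20,24,30,34\\
2,7,9,19,24,35,37&2,8,10,20,23,36,38&2,11,13,21,25,27,32\\
2,12,14,22,26,28,31&3,7,11,15,26,34,38&3,8,14,16,25,33,37\\
3,9,13,17,23,28,39&4,8,11,18,24,31,39&4,9,12,15,25,30,36\\
4,10,13,16,26,29,35&5,7,12,16,20,32,39&5,9,14,18,21,29,38\\
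5,10,11,17,22,30,37&6,7,13,18,22,33,36&6,8,12,17,21,34,35\\
6,10,14,15,19,27,39
\end{array}
\]
Only plane 4 has unused points. In the others, consider the nine cells that lie on two transversals. In plane 3, three of them have the symbol $\mathtt A$. In planes 1 and 2, no row, column or symbol has three. There the nine cells split into three triples, according as a cell is the only one in its row, its column or its symbol. The triples are $\{00,24,53\}$, $\{11,35,42\}$ and $\{10,34,43\}$. Each triple is collinear in plane 2, and none is in plane 1. So the four planes are pairwise non-isomorphic.

\end{document}
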